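\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cVbar}{\overline{\mathcal{V}}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Hp}{H^1_{\mathrm{par}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
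\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Vector valued modular forms and the genus of a representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the exact range of weights in which the dimension formula for vector valued modular forms holds for all irreducible representations of $\SL_2(\ZZ)$ with given local monodromy. The range is $|\chi_k|\geq g$, where $\chi_k$ is the Euler characteristic and $2g$ is the dimension of the moduli space of such representations. In the remaining weights, weight one included, the formula holds generically, and its error term obeys analogues of the theorems of Clifford, Riemann-Kempf and Kempf-Kleiman-Laksov for a curve of genus $g$. No positivity, unitarity or diagonalizability is assumed.
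\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Candelori and Franc \cite{CF} identified the space $M_k(\rho)$ of holomorphic modular forms of weight $k$ for a representation $\rho$ of $\SL_2(\ZZ)$ with the sections of a vector bundle on the modular orbifold, and they computed the Euler characteristic $\chi_k$ of that bundle (see also \cite{Ga}). If $\rho$ has dimension $d$ and exponent matrix $L$, and $\rho(-I_2)=(-1)^k$, then
\begin{equation}\label{eq:chi}
\chi_k=\frac{(k+5)d}{12}+\frac{i^k\Tr\rho(S)}{4}+\frac{\ee(k/6)\Tr\rho(R)}{3(1-\ee(1/3))}+\frac{\ee(k/3)\Tr\rho(R^2)}{3(1-\ee(2/3))}-\Tr L,
\end{equation}
where $\ee(z)=e^{2\pi iz}$. Their dimension formula (\cite{CF}, Theorem 6.3) says that $\dim M_k(\rho)=\chi_k$ if $k\geq2$ and $\rho$ is positive, for instance unitary. It leaves an unknown term in weight one. For arbitrary irreducible $\rho$, Franc and Mason (\cite{FM}, Proposition 2.1) used the modular Wronskian to obtain
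\begin{equation}\label{eq:expected}
\dim M_k(\rho)=\max(\chi_k,0)
\end{equation}
whenever $|k+5-12\Tr(L)/d|>d-6$. This leaves about $d-5$ weights undecided, and it is the best general range that we know of. Related work computes the generating weights in small dimension \cite{LWZ}, \cite{Ma}, or bounds their multiplicities \cite{FM}, \cite{FR}.

In this paper we find the exact range. Let $\rho$ be irreducible, and let $\cX(\rho)$ be the moduli space of irreducible representations with the same \emph{local monodromy}, that is, the same conjugacy classes at $S$, $R$ and $T$. The number $\chi_k$ is constant on $\cX(\rho)$. Writing $z(A)$ for the dimension of the centralizer of a matrix $A$, we define the \emph{genus} of $\rho$ by
\begin{equation}\label{eq:genus}
g=\tfrac12\dim\cX(\rho)=1+\tfrac12\bigl(d^2-z(\rho(S))-z(\rho(R))-z(\rho(T))\bigr).
\end{equation}
Our main result, Theorem \ref{t:main}, states that
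\begin{center}
\emph{formula \eqref{eq:expected} holds at every point of $\cX(\rho)$ if and only if $|\chi_k|\geq g$.}
\end{center}
It also describes the error term $h_k=\dim M_k(\rho)-\max(\chi_k,0)$ when $|\chi_k|<g$. One has $2h_k\leq g+1-|\chi_k|$. The locus where $h_k>0$ has pure codimension $|\chi_k|+1$, and its multiplicity at a point determines $h_k$ there. Finally, $h_k\geq h$ somewhere on $\cX(\rho)$ as soon as $h(h+|\chi_k|)\leq g$. As a consequence we obtain the dimensions in all weights, and hence the generating weights, for every rigid representation, and for a generic irreducible or generic irreducible unitary representation with any given local monodromy (Corollary \ref{c:generic}).

These statements are modelled on the theory of special divisors on a curve of genus $g$ \cite{ACGH}. In Section \ref{s:periods} we prove the upper bound and the multiplicity formula, over any punctured compact Riemann surface. The main point is that the product of a nonzero form of weight $k$ and a nonzero dual cusp form of weight $2-k$ has nonzero periods. This is a differential version of Laffey's theorem on commutators of rank one \cite{La}, and we adapt the proof in \cite{CLR}. After that, the classical arguments of Hopf and Kempf \cite{Ke} apply.

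The existence statement occupies Sections \ref{s:mc}--\ref{s:special}. We lower the rank by Katz's middle convolution \cite{Ka}, deform the Jacobian of a spectral curve into the moduli space of local systems, and apply the Chern class computation of Kempf and Kleiman-Laksov \cite{KL}. The strategy of following Katz's algorithm by a direct construction is due to Kostov, and Simpson \cite{Si} used Higgs bundles for the second step. Spectral curves of our kind are studied in \cite{SWW}. The closest earlier existence result is Oshima's construction of Fuchsian equations without apparent singularities \cite{Os}, which for generic exponents corresponds to the extreme case $\chi_k=1-g$. At one point we use the solution of the Deligne-Simpson problem \cite{CH}.

Our upper bound on $h_k$ is optimal as a function of $g$ and $\chi_k$ whenever it is an integer (Example \ref{e:sharp}). We do not determine the largest value of $h_k$ on each individual space $\cX(\rho)$.

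Throughout, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $R=ST$. The canonical bundle of a curve is $K$, and $\chi$ always denotes an Euler characteristic. Chern classes have rational coefficients. A sequence of local systems \emph{converges} if its monodromy matrices converge in suitable bases.

\section{Local systems and their genus}\label{s:local}

Let $X$ be a compact Riemann surface of genus $\gamma$, let $D=\{x_1,\ldots,x_r\}\subset X$, and let $\cL$ be an irreducible local system of rank $d$ on $U=X\setminus D$. In a coordinate $t$ centred at $x_i$, a section of $\cL\otimes\cO_U$ is a multivalued vector function with $F(e^{2\pi i}t)=T_iF(t)$, where $T_i$ is the local monodromy.

Choose matrices $L_i$ with $\ee(L_i)=T_i$ that are \emph{nonresonant}, meaning that no two eigenvalues differ by a nonzero integer. Then $L_i$ is a polynomial in $T_i$. Requiring $t^{-L_i}F$ to be holomorphic defines a bundle $E$ on $X$ of degree $-\sum\Tr L_i$, and differentiation defines a logarithmic connection $\nabla$ on $E$ with residues $L_i$. Every logarithmic connection with nonresonant residues arises from its monodromy in this way \cite{De}. The branch of the logarithm that gives $L_i$ is holomorphic near $T_i$, so $E$ varies holomorphically with $\cL$, even if the conjugacy classes of the $T_i$ move.

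Let $\cX(\cL)$ be the space of isomorphism classes of irreducible local systems whose local monodromies are conjugate to the $T_i$. We recall some standard facts (\cite{We}; \cite{Ka}, Chapter 1; \cite{Si}, \S2). The space $\cX(\cL)$ is a complex manifold. Its tangent space at $\cL$ is the parabolic cohomology $\Hp(U,\End\cL)$, the image of $H^1_c$ in $H^1$. Cup product and trace define a symplectic form on this space, and its dimension is
\[2g=2+(2\gamma-2+r)d^2-\sum_i z(T_i).\]

\begin{dfn}
The integer $g$ is the \emph{genus} of $\cL$. We put $h(\cL)=\min(h^0(E),h^1(E))$, so that $h^0(E)=\max(\chi(E),0)+h(\cL)$.
\end{dfn}

Now let $\rho$ be an irreducible representation of $\SL_2(\ZZ)$ with $\rho(-I_2)=(-1)^k$, and let $L$ be a nonresonant matrix with $\ee(L)=\rho(T)$. Write $M_{k,L}(\rho)$ for the space of sections of the bundle $\cVbar_{k,L}(\rho)$ of \cite{CF}. It consists of the holomorphic functions $F$ on the upper half-plane that transform under $\rho$ in weight $k$, and for which $q^{-L}F$ is holomorphic at $q=0$. One obtains $M_k(\rho)$ if the eigenvalues of $L$ have real part in $[0,1)$, and the cusp forms $S_k(\rho)$ if they have real part in $(0,1]$.

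\begin{lem}\label{l:dictionary}
There are an irreducible local system $\cL$ on $\PP^1\setminus\{1728,0,\infty\}$ and nonresonant $L_i$ such that $H^0(E)\cong M_{k,L}(\rho)$, $\chi(E)=\chi_k$ and $\cX(\cL)=\cX(\rho)$. The matrices $L_1$ and $L_2$ are diagonalizable, with eigenvalues in $\{0,\frac12\}$ and $\{0,\frac13,\frac23\}$, and the genus of $\cL$ is \eqref{eq:genus}.
\end{lem}
\begin{proof}
Division by $\eta^{2k}$, where $\eta$ is the Dedekind function, turns forms of weight $k$ for $\rho$ into forms of weight zero for a twist of $\rho$. The twist is a representation of $\PSL_2(\ZZ)$, which is the same as a local system on the punctured $j$-line with $T_1^2=T_2^3=1$. At an elliptic point of order $m$, holomorphy in the coordinate $t^{1/m}$ is the condition given by the stated $L_i$. At the cusp we take $L_3=L-k/12$. Then $E$ is the direct image of $\cVbar_{k,L}(\rho)$ on the coarse moduli space, so the two bundles have the same cohomology. The Euler characteristic is \eqref{eq:chi} by \cite{CF}, Corollary 6.2.
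\end{proof}

\section{Periods and the Clifford inequality}\label{s:periods}

In this section $X$ and $D$ are arbitrary. Near $x_i$, a section $\varphi\in H^0(X,\End E\otimes K)$ has the form $t^{L_i}(\sum_{n\geq1}\varphi_nt^n)t^{-L_i}\,dt/t$. By nonresonance it has the local primitive
\[s_i=t^{L_i}\Bigl(\sum_{n\geq1}(n+\ad L_i)^{-1}(\varphi_n)\,t^n\Bigr)t^{-L_i},\]
which is a holomorphic section of $\End E$. Let $\beta_i$ be a cutoff function equal to $1$ near $x_i$. Then $\varphi-\sum\nabla(\beta_is_i)$ has compact support in $U$, so taking de Rham classes defines a \emph{period map}
\[P\colon H^0(X,\End E\otimes K)\longrightarrow\Hp(U,\End\cL).\]

\begin{lem}\label{l:isotropic}
The image of $P$ has dimension at most $g$.
\end{lem}
\begin{proof}
The pairing of $P(\varphi)$ with $P(\varphi')$ is $-\sum_i\int_Xd(\beta_i\Tr(s_i\varphi'))$. This vanishes because $\beta_i\Tr(s_i\varphi')$ is a smooth form on $X$. Thus the image is isotropic.
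\end{proof}

\begin{lem}\label{l:rankone}
If $u\in H^0(E)$ and $w\in H^0(E^\vee\otimes K)$ are nonzero, then $P(u\otimes w)\neq0$.
\end{lem}
\begin{proof}
Otherwise $u\otimes w=\nabla s$ for a holomorphic endomorphism $s$ of $E|_U$. Near $x_i$ the difference $s-s_i$ is a constant matrix commuting with $T_i$, and hence with $L_i$. So $s$ extends to $X$, and its eigenvalues are therefore constant. After subtracting one of them we may assume that $s$ is singular. It is nonzero because $\nabla s\neq0$.

Let $\partial$ denote covariant differentiation of meromorphic sections of $E$ along a nonzero meromorphic vector field. The commutator $c=\partial s-s\partial$ is linear of rank one over $\CC(X)$. If $c$ kills $\ker s$, then $\ker s$ is stable under $\partial$. If not, choose $v\in\ker s$ with $cv\neq0$. Then $cv=-s\partial v$ spans $\im c$, so $\im c\subseteq\im s$, and the identity $\partial s=s\partial+c$ shows that $\im s$ is stable under $\partial$. In both cases $\cL$ is reducible, a contradiction.
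\end{proof}

\begin{thm}\label{t:clifford}
If $h(\cL)>0$, then $h^0(E)+h^1(E)\leq g+1$.
\end{thm}
\begin{proof}
Put $a=h^0(E)$ and $b=h^1(E)=h^0(E^\vee\otimes K)$. The kernel of $P$ on $H^0(E)\otimes H^0(E^\vee\otimes K)$ has codimension at most $g$, by Lemma \ref{l:isotropic}. By Lemma \ref{l:rankone} its projectivization misses the Segre variety, which has dimension $a+b-2$. Hence $a+b-2<g$.
\end{proof}

\begin{thm}\label{t:kempf}
Put $\chi=\chi(E)$. The locus $W\subseteq\cX(\cL)$ where $h>0$ is a closed analytic subset, which is empty or of pure codimension $|\chi|+1$. With its reduced structure,
\[\mult_{\cL}W=\binom{h(\cL)+|\chi|}{|\chi|+1}.\]
\end{thm}
\begin{proof}
Let $a$ and $b$ be as above. Near $\cL$, the groups $H^0$ and $H^1$ are the kernel and cokernel of a $b\times a$ matrix $M$ of holomorphic functions vanishing at $\cL$. If $ab=0$, then $W$ misses a neighbourhood of $\cL$ and both sides of the formula are zero. Otherwise $W$ is the zero set of the maximal minors of $M$, so it has codimension at most $|\chi|+1$.

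Represent a tangent vector $v$ by a closed $\End\cL$-valued form $A$ with compact support in $U$. The corresponding deformation is $\nabla+\epsilon A$, which is unchanged near $D$. So the Kodaira-Spencer class of the deformation of $E$ is $[A^{0,1}]$, and the derivative $M'(v)\colon H^0(E)\to H^1(E)$ is cup product with this class. Up to a nonzero constant, Serre duality gives
\[\langle M'(v)u,w\rangle=\int_X\Tr\bigl(A\wedge(u\otimes w)\bigr)=\langle v,P(u\otimes w)\rangle.\]
By Lemma \ref{l:rankone} this is a nonzero linear form in $v$ for all nonzero $u$ and $w$. A matrix of linear forms with this property is called $1$-generic, and its maximal minors generate a prime ideal of codimension $|a-b|+1$ (\cite{Ei}, Theorem 2.1). By the Porteous formula, the cone $Z$ that they define has degree $\binom{\max(a,b)}{\min(a,b)-1}$. The tangent cone of $W$ is a closed subscheme of the integral scheme $Z$, of dimension at least $\dim Z$. It therefore equals $Z$, and both claims follow.
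\end{proof}

\section{Middle convolution}\label{s:mc}

From now on $X=\PP^1$ and $D=\{x_1,x_2,x_3\}$. We choose the coordinate so that $D\subset\CC$.

Given integers $n_j\geq0$ and scalars $\lambda_j$, let $\mathcal C(n,\lambda)$ be the conjugacy class of matrices whose Jordan type at each scalar $c$ is the partition conjugate to $\{n_j:\lambda_j=c\}$. Every conjugacy class has this form. The following is the description of Richardson orbits (\cite{CM}, \S\S7.1--7.2), applied to each generalized eigenspace.

\begin{lem}\label{l:flag}
Suppose that a matrix $A$ preserves a flag whose successive quotients have dimensions $n_j$, and acts on them by the scalars $\lambda_j$. Then $z(A)\geq\sum n_j^2$, with equality if and only if $A\in\mathcal C(n,\lambda)$. Every element of $\mathcal C(n,\lambda)$ has such a flag.
\end{lem}

\begin{dfn}
A \emph{type} of rank $d$ is an array $n=(n_{ij})$ of nonnegative integers with three rows, each of sum $d$, the first of length $2$ and the second of length $3$. A system of \emph{exponents} is a complex array $\xi=(\xi_{ij})$ of the same shape. It is \emph{nonresonant} if no difference $\xi_{ij}-\xi_{ij'}$ is a nonzero integer, and \emph{generic} if no such difference with $j\neq j'$ is an integer.
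\end{dfn}

Let $\cX(n,\xi)$ be the space of irreducible local systems with $T_i\in\mathcal C(n_i,\ee(\xi_i))$. For nonresonant $\xi$, let $E(\cL,\xi)$ be the extension of $\cL\in\cX(n,\xi)$ for which the eigenvalues of $L_i$ are among the $\xi_{ij}$. The genus and the Euler characteristic are
\[g(n)=1+\tfrac12\Bigl(d^2-\sum n_{ij}^2\Bigr),\qquad\chi(n,\xi)=d-\sum n_{ij}\xi_{ij}.\]
Put $\delta=d-\sum_in_{i1}$ and $\mu=\sum_i\xi_{i1}-1$, and define $(n',\xi')$ by
\[n'_{i1}=n_{i1}+\delta,\quad\xi'_{i1}=\xi_{i1}-\tfrac23\mu,\qquad n'_{ij}=n_{ij},\quad\xi'_{ij}=\xi_{ij}+\tfrac13\mu\quad(j\geq2).\]
The new rank is $d+\delta$. Direct substitution shows that this operation is an involution, and that it preserves $g(n)$ and $\chi(n,\xi)$.

Consider the kernel
\[\kappa(x,y)=(x-y)^{\mu-1}\prod_i(x-x_i)^{-\xi_{i1}}(y-x_i)^{\xi'_{i1}}.\]
The form $\kappa\,dx$ is holomorphic and unbranched along $x=\infty$ and along $y=\infty$. It is therefore a relative holomorphic form on $(U\times U)\setminus\{x=y\}$ with values in a local system $\cK$ of rank one. The \emph{middle convolution} $\MC(\cL)$ is the local system on $U$ with fibres $\Hp(U\setminus\{y\},\cL\otimes\cK)$. We use it under the condition
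\begin{equation}\label{eq:star}
\mu\notin\ZZ,\quad\text{and}\quad n_{i1}\geq n_{ij}\text{ whenever }\xi_{ij}-\xi_{i1}\in\ZZ.
\end{equation}
The second part says that $n_{i1}=\dim\ker(T_i-\ee(\xi_{i1}))$. Up to twists of rank one, the next result is Katz's (\cite{Ka}, Chapter 6; see \cite{DR}, Theorem 1.1 and \S2, for complex local systems).

\begin{thm}[Katz]\label{t:katz}
Suppose that $d\geq2$, that \eqref{eq:star} holds, and that $\cL\in\cX(n,\xi)$. Then $n'$ is a type, $(n',\xi')$ satisfies \eqref{eq:star}, and $\MC(\cL)\in\cX(n',\xi')$.
\end{thm}

\begin{lem}\label{l:mc}
In the situation of Theorem \ref{t:katz}, with $n$ fixed:
\begin{enumerate}
\item $\MC(\cL)$ depends continuously on $(\xi,\cL)$;
\item if $\xi$ and $\xi'$ are generic, then $h^0(E(\MC(\cL),\xi'))\geq h^0(E(\cL,\xi))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $A_1,\ldots,A_4$ be the monodromy matrices of $\cL\otimes\cK$ at $x_1,x_2,x_3,y$. A parabolic cocycle is a tuple of vectors $v_i\in\im(A_i-1)$ subject to one relation. The relation can be solved for $v_4$, since $A_4$ is a scalar other than $1$. For $i\leq3$ the rank of $A_i-1$ is $d-n_{i1}$. So the spaces of parabolic cocycles and of coboundaries have constant dimension, and they vary continuously. The monodromy in $y$ acts on them by polynomials in the $A_i^{\pm1}$ and the $\ee(\pm\xi'_{i1})$.

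(2) We use the Euler transform. Let $F\in H^0(E(\cL,\xi))$. At $x_i$ the part of $F\kappa\,dx$ with trivial monodromy is holomorphic, so the class $F'(y)=[F\kappa\,dx]$ is parabolic. It is a holomorphic section of $\MC(\cL)\otimes\cO_U$.

To study $F'$ near $x_i$, assume that $x_i=0$ and put $\lambda_j=\xi_{ij}-\xi_{i1}$. Fix a small disc $\Delta$ about $0$, and let $y$ be close to $0$. The monodromy of $\cL\otimes\cK$ around $\partial\Delta$ has eigenvalues $\ee(\lambda_j+\mu)\neq1$. By Mayer-Vietoris, the parabolic cohomology is the direct sum of contributions from the outside and the inside of $\Delta$.

Outside $\Delta$, the function $y^{-\xi'_{i1}}\kappa$ is holomorphic at $y=0$. So the corresponding flat coordinates of $F'$ lie in $y^{\xi'_{i1}}\CC\{y\}$. Inside $\Delta$, decompose $\cL$ into the eigenspaces $V_j$ of $T_i$, and write the $V_j$-component of $F\prod_l(x-x_l)^{-\xi_{l1}}$ as $x^{\lambda_j}\sum_{m\geq0}c_{jm}x^m$. The space $V_1$ contributes no cohomology. For $j\geq2$, integration over the Pochhammer contour around $0$ and $y$ identifies the contribution with $V_j$. Up to a holomorphic unit, the corresponding component of $F'$ is
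\[y^{\xi'_{ij}}\sum_{m\geq0}\frac{\Gamma(\lambda_j+m+1)\Gamma(\mu)}{\Gamma(\lambda_j+\mu+m+1)}\,c_{jm}y^m.\]
Thus $F'\in H^0(E(\MC(\cL),\xi'))$.

The gamma factors are finite and nonzero. If $F'=0$, it follows that $c_{jm}=0$ for all $j\geq2$, at each of the three points. Then $F\prod_l(x-x_l)^{-\xi_{l1}}$ is entire. It is multiplied by $\ee(-\mu)\neq1$ on going around a large circle, so $F=0$.
\end{proof}

Call a type \emph{reduced} if its rows are weakly decreasing and $\delta\geq0$. We ignore zeros at the end of the third row. Two families of reduced types need separate treatment:
\begin{align*}
\mathsf A_m&=(3m,3m;\ 2m,2m,2m;\ m,m,m,m,m,m),\\
\mathsf B_m&=(3m,3m;\ 2m,2m,2m;\ m,m,m,m,m,m-1,1).
\end{align*}
They have genus $1$ and $m$. For these types we put
\[\tau=-3\sum_j\xi_{1j}-2\sum_j\xi_{2j}-\sum_{j\leq6}\xi_{3j}.\]

Integer arrays with equal row sums form the root lattice of a star-shaped graph: one places $d$ at the centre, and $d-n_{i1}$, $d-n_{i1}-n_{i2},\ldots$ along the $i$th arm. In this language the solution of the Deligne-Simpson problem reads as follows.

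\begin{thm}[\cite{CH}, Theorem 1.1]\label{t:dsp}
Let $n$ have weakly decreasing rows. Then $\cX(n,\xi)\neq\emptyset$ if and only if $n$ is a positive root, $\chi(n,\xi)\in\ZZ$, and $g(n)>\sum_l g(n^{(l)})$ for every nontrivial decomposition $n=\sum_l n^{(l)}$ into positive roots with $\chi(n^{(l)},\xi)\in\ZZ$.
\end{thm}

\begin{cor}\label{c:tau}
If $n$ is $\mathsf A_m$ or $\mathsf B_m$ with $m\geq2$, and $\cX(n,\xi)\neq\emptyset$, then $\tau\notin\ZZ$.
\end{cor}
\begin{proof}
The type $\mathsf A_m$ is the sum of $m$ copies of the root $\mathsf A_1$, and $\mathsf B_m-\mathsf A_m$ is a simple root, of genus $0$. If $\tau\in\ZZ$, these decompositions violate Theorem \ref{t:dsp}.
\end{proof}

\section{Spectral curves}\label{s:spectral}

Let $n$ be reduced, and let $b_{i1}\geq b_{i2}\geq\cdots$ be the partition conjugate to its $i$th row. This partition has $n_{i1}$ parts, and $b_{11}\leq2$, $b_{21}\leq3$. Let $\phi_i$ be the convex function on $[0,d]$ that linearly interpolates the values $\phi_i(b_{i1}+\cdots+b_{ir})=r$, for $r\geq0$. A \emph{corner} is a point of $(0,d)$ where the slope changes. For integers $j$ put
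\[\varepsilon_j=j-\sum_i\lceil\phi_i(j)\rceil,\]
so that $\varepsilon_d=\delta\geq0$.

\begin{lem}\label{l:corners}
Unless $n=\mathsf B_m$ with $m\geq2$, one has $\varepsilon_j\geq0$ at every corner $j$ of every $\phi_i$.
\end{lem}
\begin{proof}
The function $\psi(j)=j-\sum\phi_i(j)$ is concave, with $\psi(0)=0$ and $\psi(d)\geq0$. It is therefore positive at each corner. Write $\varepsilon_j=\psi(j)-f_1-f_2-f_3$, where $f_i=\lceil\phi_i(j)\rceil-\phi_i(j)$. Then $f_1\in\{0,\frac12\}$ and $f_2\in\{0,\frac13,\frac12,\frac23\}$, and $f_i=0$ at a corner of $\phi_i$.

Let $j$ be a corner of $\phi_1$ or $\phi_2$. Then $\phi_1+\phi_2$ has slope at least $1$ on $[j,d]$, so $\psi(j)\geq\phi_3(d)-\phi_3(j)\geq f_3$. One of $f_1$ and $f_2$ vanishes, so the integer $\varepsilon_j$ exceeds $-1$.

Now let $j=b_{31}+\cdots+b_{3r}$ be a corner of $\phi_3$ with $\varepsilon_j<0$. Then $f_1+f_2\geq1+\psi(j)>1$. This forces $f_1=\frac12$, $f_2=\frac23$ and $\psi(j)=\frac16$, and hence $\phi_1(j)=j/2$ and $\phi_2(j)=j/3$. It follows that $\sum_{u\leq r}(b_{3u}-6)=1$. Put $m=n_{31}$. Since $0\leq\delta\leq d-\lceil d/2\rceil-\lceil d/3\rceil-m$, the full sum $\sum_u(b_{3u}-6)=d-6m$ is nonnegative and different from $1$.

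If $b_{3r}\leq5$, then $b_{3,r+1}\leq4$ and the full sum is negative. So the first $r$ parts are $7,6,\ldots,6$, and the others are at most $6$. The full sum must then be $0$. Hence the partition is $(7,6,\ldots,6,5)$ and $d=6m$, and $\delta\geq0$ gives $n=\mathsf B_m$.
\end{proof}

\begin{prop}\label{p:curve}
Let $n$ be reduced, and not $\mathsf A_m$ or $\mathsf B_m$ with $m\geq2$. Then there are a connected compact Riemann surface $C$ of genus $g(n)$, a map $\pi\colon C\to\PP^1$ of degree $d$ with ramification indices $b_{i1},b_{i2},\ldots$ over $x_i$, and a section $y$ of $\pi^*\cO(1)$ that generates $\CC(C)$ over $\CC(\PP^1)$ and has a simple zero at each point over $D$.
\end{prop}
\begin{proof}
The total space of $\cO(1)$ is the complement of a point in $\PP^2$. In it, consider the plane curve $y^d+a_1y^{d-1}+\cdots+a_d=0$, where $a_j$ is general among the sections of $\cO(j)$ that vanish to order at least $\lceil\phi_i(j)\rceil$ at each $x_i$. These sections form a copy of $H^0(\cO(\varepsilon_j))$. Since $\varepsilon_d\geq0$, Bertini's theorem shows that the curve is smooth over $U$. Its only point over $x_i$ is $y=0$.

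By Lemma \ref{l:corners}, the Newton polygon at that point is the graph of $\phi_i$. The polynomial attached to each edge has distinct nonzero roots, because its constant term can be varied freely. So there is one branch $t=cy^b+\cdots$ for each part $b=b_{iu}$, with distinct nonzero constants $c$ for equal parts. The branches are smooth and transverse to the line $y=0$, and two of them meet with multiplicity $\min(b,b')$.

Suppose that the curve is the union of two curves of degrees $d_1,d_2>0$, and that the first has $r_i$ branches over $x_i$. Intersecting it with $y=0$ gives $\sum r_i\leq d_1$. Let $b$ and $b'$ run over the branches of the two curves over $x_i$. B\'ezout's theorem gives
\[d_1d_2=\sum_i\sum_{b,b'}\min(b,b')\leq\sum_ir_id_2\leq d_1d_2.\]
So $\sum r_i=d_1$ and always $b'\leq b$. By symmetry all branches over $x_i$ have the same index $b_i$, and $\sum1/b_i=1$. The indices are thus $2,3,6$, and $n=\mathsf A_m$ with $m\geq2$, which was excluded.

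The curve is therefore irreducible, and we let $C$ be its normalization. Since $\sum_{u<v}\min(b_{iu},b_{iv})=\sum_j\binom{n_{ij}}2$, the genus of $C$ is $\binom{d-1}2-\sum_{i,j}\binom{n_{ij}}2=g(n)$.
\end{proof}

\section{Special local systems}\label{s:special}

Fix a type $n$ and an integer $e$. Let $B$ be the vector space of pairs $(\hbar,\zeta)$, where $\hbar\in\CC$ and $\zeta$ is an array with $\sum n_{ij}\zeta_{ij}+\hbar e=0$. An \emph{$(\hbar,\zeta)$-connection} consists of a bundle $E$ of rank $d$ and degree $e$, a flag in each fibre $E_{x_i}$ with quotients of dimensions $n_{ij}$, and an additive map $\nabla\colon E\to E\otimes K(D)$ with $\nabla(fs)=f\nabla s+\hbar s\,df$. The residue at $x_i$ is required to preserve the flag and to act on the quotients by the $\zeta_{ij}$. If $\hbar\neq0$, then $\nabla/\hbar$ is a logarithmic connection. A $(0,0)$-connection is a \emph{Higgs bundle}, and in that case we write $\Phi$ for $\nabla$. Note that $K(D)\cong\cO(1)$.

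Fix a large integer $l$. Let $\cR\to B$ be the scheme of finite type that parametrizes these objects, with $E(l)$ globally generated, together with a basis of $H^0(E(l))$. Change of basis gives an action of a group $\GL_N$ on $\cR$ and on its universal family.

\begin{lem}\label{l:smooth}
The map $\cR\to B$ is smooth at every Higgs bundle whose endomorphisms are scalars.
\end{lem}
\begin{proof}
This is the usual lifting argument. Let $\mathcal E$ be the sheaf of endomorphisms of $E$ that preserve the flags, and let $\mathcal N\subset\mathcal E$ consist of those that vanish on the quotients. Over a small extension of Artin rings, lifts exist locally on $\PP^1$. The obstruction to a global lift lies in $\mathbf H^2$ of the complex $\ad\Phi\colon\mathcal E\to\mathcal N\otimes K(D)$. This complex is self-dual and $\mathbf H^0=\CC$, so the trace $\mathbf H^2\to H^1(K)$ is an isomorphism. The trace of the obstruction is the obstruction to lifting the determinant with residues $\sum_jn_{ij}\zeta_{ij}$, which vanishes by the equation defining $B$. The basis lifts because $H^1(E(l))=0$.
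\end{proof}

\begin{lem}\label{l:family}
Let $n$ be reduced and not $\mathsf A_m$ with $m\geq2$, and suppose that $\cX(n,\xi)\neq\emptyset$. Then there are nonresonant exponents $\xi^0\equiv\xi\pmod\ZZ$ and a family $(E_z,\Phi_z)$ of degree $e=-\sum n_{ij}\xi^0_{ij}$, parametrized by a principally polarized abelian variety $(J,\theta)$ of dimension $g(n)$, with the following properties:
\begin{enumerate}
\item in a suitable continuous trivialization of $E_z|_{x_i}$ over $J$, the residue of $\Phi_z$ is a constant element of $\mathcal C(n_i,0)$;
\item the endomorphisms of $(E_z,\Phi_z)$ are scalars;
\item the derived direct image of the family on $J$ has Chern character $d+e-\theta$;
\item no $(E_z,\Phi_z)$ is a limit in $\cR$ of reducible $(\hbar,\hbar\xi^0)$-connections with $\hbar\neq0$.
\end{enumerate}
\end{lem}
By (1) and Lemma \ref{l:flag}, the $E_z$ can be given continuously varying flags whose quotients are trivial bundles on $J$. We regard them as Higgs bundles in this way.
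\begin{proof}
Suppose first that Proposition \ref{p:curve} applies, and take any nonresonant $\xi^0\equiv\xi$. Let $J$ be the component of the Picard scheme of $C$ whose direct images have degree $e$, and let $\cP$ be a Poincar\'e bundle trivialized along one point of $C$. Put $E_z=\pi_*\cP_z$, and let $\Phi_z$ be multiplication by $y$. The restriction of $\cP$ to each point of $C$ is topologically trivial on $J$, and a generator lifts to any jet by a partition of unity. As $y$ is a uniformizer at each point over $D$, this gives (1). The characteristic polynomial of $\Phi_z$ is irreducible, which gives (2). Property (3) is the standard computation in \cite{ACGH}, \S VIII.2.

For (4), suppose that a sequence of connections $E^\nu$ tends to $E_z$ and has nonzero proper invariant subbundles $F^\nu$. Along a subsequence the induced flags on $F^\nu$ have a constant type $n^F$, and then $\deg F^\nu=-\sum n^F_{ij}\xi^0_{ij}$ is constant too. The relative Quot scheme is proper, so a subsequence converges to a $\Phi_z$-invariant subsheaf of $E_z$ of the same rank and degree. This contradicts the irreducibility of the characteristic polynomial.

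It remains to treat $n=\mathsf B_m$ with $m\geq2$. Take a nonresonant $\xi^0\equiv\xi$, form $\tau$ from it, and let $p$ be the integer with $p-1<\operatorname{Re}\tau\leq p$. Consider the integer
\[s=mp-e=m(p-\tau)+\xi^0_{37}-\xi^0_{36}.\]
We may assume that $1\leq s\leq m-1$. If $\xi^0_{37}=\xi^0_{36}$, this follows from Corollary \ref{c:tau}. Otherwise, adding an integer to all those $\xi^0_{3j}$ that equal $\xi^0_{37}$ adds the same integer to $s$.

Let $\omega\in H^0(\cO(6))$ have divisor $3x_1+2x_2+x_3$, and choose distinct nonzero constants $c_1,\ldots,c_m$. The normalization $C_u$ of $c_uy^6=\omega$ has genus one, ramification indices $2,3,6$ over $x_1,x_2,x_3$, and a single point $o_u$ over $x_3$. Again $y$ is a uniformizer at each point over $D$. Let $J$ be the product of the Picard varieties of the $C_u$ whose direct images $E_{u,z}$ have degree $p$, with Poincar\'e bundles trivialized along the $o_u$. Define
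\begin{align*}
Y&=\{(f(c_1),\ldots,f(c_m)):f\text{ a polynomial of degree}<m-s\}\subset\CC^m,\\
E_z&=\Bigl\{(v_u)\in\bigoplus_uE_{u,z}:(v_u(o_u))_u\in Y\Bigr\},
\end{align*}
and let $\Phi_z$ be multiplication by $y$. Then $\deg E_z=mp-s=e$, and (3) holds for the product polarization.

The residues are constant as before, and only the Jordan type at $x_3$ needs checking. In the coordinate $t=\omega$, the completed stalk there is $M=\{v\in\CC[[y]]^m:v(0)\in Y\}$, and $t$ acts as $cy^6$ with $c=\diag(c_u)$. Since $tM\subset yM$, the operator $y$ on $M/tM$ has $\dim M/yM=m$ Jordan blocks. Its sixth power has rank $\dim(Y+cY)/cY=1$. The block sizes sum to $6m$, so they are $7,6,\ldots,6,5$. This proves (1).

An endomorphism of $(E_z,\Phi_z)$ is a constant diagonal matrix preserving $Y$. Applying it to $(1,\ldots,1)$ shows that it is $f(c)$ with $\deg f<m-s$. If $\deg f>0$, it sends some element of $Y$ to the values of a polynomial of degree exactly $m-s<m$, and these are not in $Y$. This proves (2).

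For (4), let $F^\nu$ be as before. One of $F^\nu$ and $E^\nu/F^\nu$ has multiplicity zero in position $(3,7)$. Pass to its limit $G$, using the dual bundles in the second case. Then $G$ is a bundle with a Higgs field $\Phi$ and limiting flags. It comes with either an injection $G\to E_z$ or a generically surjective map $E_z\to G$, compatible with the Higgs fields.

The characteristic polynomial of $\Phi$ is a product of $r\geq1$ of the factors $y^6-\omega/c_u$. So $G$ has rank $6r$, and $\det\Phi$ vanishes to orders $3r,2r,r$ at $x_1,x_2,x_3$. Each flag multiplicity is at most the nullity of the residue, which is at most this order. The flags have at most $2$, $3$ and $6$ nonzero quotients, so $G$ has type $\mathsf A_r$ and degree $r\tau$. Moreover $\Phi^2$, $\Phi^3$ and $\Phi^6$ vanish at $x_1$, $x_2$ and $x_3$ respectively. Hence $\Phi^6/\omega$ is a holomorphic endomorphism of $G$, and it splits $G$ into $r$ eigenbundles $G_u$ of rank $6$.

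If $G\subset E_z$, then $G_u\subseteq E_z\cap E_{u,z}$. This intersection has degree $p-1$, because $Y$ contains no coordinate vector. If instead $E_z$ maps to $G$, then $E_z\to G_u$ factors through the surjection $E_z\to E_{u,z}$, so $\deg G_u\geq p$. Thus $\tau$ is real, and $\tau\leq p-1$ or $\tau\geq p$. By the choice of $p$ this means that $\tau=p$, contrary to Corollary \ref{c:tau}.
\end{proof}

\begin{prop}\label{p:reduced}
Let $n$ be reduced, with $\cX(n,\xi)\neq\emptyset$, and let $a,b\geq1$ be integers with $a-b=\chi(n,\xi)$ and $ab\leq g(n)$. Let $\xi^\nu\to\xi$ be generic exponents with $\chi(n,\xi^\nu)=\chi(n,\xi)$. Then, along a subsequence, there are $\cL^\nu\in\cX(n,\xi^\nu)$ with $h^0(E(\cL^\nu,\xi^\nu))\geq a$ that converge to a point of $\cX(n,\xi)$.
\end{prop}
\begin{proof}
If $n=\mathsf A_m$, then $a=b=1$, so $0=\chi(n,\xi)=m(6+\tau)$, and $m=1$ by Corollary \ref{c:tau}. Thus Lemma \ref{l:family} applies.

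Let $Q\to J$ be the unitary frame bundle of $H^0(E_z(l))$ for some Hermitian metric. It is compact, and it maps $U(N)$-equivariantly to the fibre of $\cR$ over $0$. By Lemma \ref{l:smooth} the image lies in the open set where $\cR\to B$ is a submersion of manifolds. Parallel transport along rays, for a $U(N)$-invariant Ehresmann connection, extends this map to a continuous equivariant map $Q\times B_0\to\cR$ over a ball $B_0\subset B$ about $0$. For each point of $B_0$, equivariant bundles on $\cR$ thus give topological bundles on $J$, whose Chern classes do not depend on the point.

Fix a small $\hbar\neq0$. By compactness and Lemma \ref{l:family}(4), the connections obtained over $(\hbar,\hbar\xi^0)$ are all irreducible. By Lemma \ref{l:family}(1) and semicontinuity, their residues at $x_i$ have centralizers of dimension at most $\sum_jn_{ij}^2$. Lemma \ref{l:flag} then puts the residues of $\nabla/\hbar$ in $\mathcal C(n_i,\xi^0_i)$. Since $\xi^0$ is nonresonant, the monodromies lie in $\cX(n,\xi)$.

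Put $\tilde\xi^\nu=\xi^\nu-\xi+\xi^0$, which tends to $\xi^0$. For large $\nu$ the connections over $(\hbar,\hbar\tilde\xi^\nu)$ are still irreducible. They give a family of local systems $\cL\in\cX(n,\xi^\nu)$ indexed by $Q$, with underlying bundles $E(\cL,\tilde\xi^\nu)$. One passes from these bundles to $E=E(\cL,\xi^\nu)$ by changing one exponent at a time by $\pm1$. Each step is an elementary modification whose quotient is an eigenbundle of a local monodromy. That eigenbundle is isomorphic to a quotient of the flag, so it is trivial on $J$. The steps therefore change the Chern character of the derived direct image in degree zero only.

Let $Z$ be an effective divisor of large degree on $\PP^1$. Restriction $H^0(E(Z))\to E(Z)|_Z$ gives a continuous map $A^0\to A^1$ of complex vector bundles on $J$, with pointwise kernel $H^0(E)$. By Lemma \ref{l:family}(3) and the preceding paragraph, $\ch(A^0-A^1)=a-b-\theta$. Hence $c(A^1-A^0)=\exp\theta$.

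If the kernel had dimension less than $a$ everywhere, the Porteous class of that degeneracy locus would vanish. Indeed, it is pulled back from a class on the total space of $\mathrm{Hom}(A^0,A^1)$ that is supported on the universal locus (\cite{Fu}, \S14.4; \cite{ACGH}, \S II.4). But, as in \cite{ACGH}, \S VII.4, this class is
\[\det\bigl(c_{b+j-i}(A^1-A^0)\bigr)_{1\leq i,j\leq a}=\theta^{ab}\prod_{i=0}^{a-1}\frac{i!}{(b+i)!},\]
which is nonzero because $ab\leq\dim J$. So some point of $Q$ gives a local system $\cL^\nu$ with $h^0\geq a$. A subsequence of these points converges in $Q$, and the $\cL^\nu$ then converge to the monodromy of a connection over $(\hbar,\hbar\xi^0)$.
\end{proof}

\begin{thm}\label{t:existence}
Let $n$ be any type, and let $\xi$ be nonresonant with $\cX(n,\xi)\neq\emptyset$. If $a,b\geq1$ are integers with $a-b=\chi(n,\xi)$ and $ab\leq g(n)$, then $h^0(E(\cL,\xi))\geq a$ for some $\cL\in\cX(n,\xi)$.
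\end{thm}
\begin{proof}
Since $g(n)\geq1$, we have $d\geq2$. Reorder the rows of $(n,\xi)$ so that those of $n$ decrease, and suppose that $\delta<0$. Then $\mu\notin\ZZ$. Otherwise a twist of an element of $\cX(n,\xi)$ would have $n_{i1}$ independent invariants at each $x_i$. Its direct image on $\PP^1$ would have topological Euler characteristic $-\delta>0$, giving a trivial subsystem or quotient. So \eqref{eq:star} holds, and Theorem \ref{t:katz} gives a nonempty space $\cX(n',\xi')$ of smaller rank, with the same $g$ and $\chi$. After finitely many steps we reach a reduced type.

Each step induces an affine isomorphism between the hyperplanes of exponents defined by $\chi=a-b$. No difference $\xi_{ij}-\xi_{ij'}$ with $j\neq j'$ is constant on such a hyperplane. We can therefore choose $\xi^\nu\to\xi$ in the first hyperplane that are generic at every step. Apply Proposition \ref{p:reduced} at the last step, and return to the first by middle convolution. By Theorem \ref{t:katz} and Lemma \ref{l:mc}, we obtain $\cL^\nu\in\cX(n,\xi^\nu)$ with $h^0(E(\cL^\nu,\xi^\nu))\geq a$ that converge to some $\cL\in\cX(n,\xi)$.

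As $\xi$ is nonresonant, the bundles $E(\cL^\nu,\xi^\nu)$ tend to $E(\cL,\xi)$ in the holomorphic family of Section \ref{s:local}. The theorem follows by semicontinuity.
\end{proof}

\section{Dimension formulae}

Let $\rho$, $k$ and $L$ be as in Lemma \ref{l:dictionary}. There are no nonzero forms in weights of the other parity. For $\sigma\in\cX(\rho)$ we use the exponent matrix of $\sigma$ that is conjugate to $L$, and we define $h_k(\sigma)\geq0$ by
\[\dim M_{k,L}(\sigma)=\max(\chi_k,0)+h_k(\sigma).\]
The following theorem thus covers both holomorphic forms and cusp forms.

\begin{thm}[Dimension formula]\label{t:main}
Let $\rho$ be an irreducible representation of $\SL_2(\ZZ)$ of genus $g$, with $\rho(-I_2)=(-1)^k$. Then $h_k$ vanishes identically on $\cX(\rho)$ if and only if $|\chi_k|\geq g$. More precisely:
\begin{enumerate}
\item if $h_k(\rho)>0$, then $2h_k(\rho)+|\chi_k|\leq g+1$;
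\item the locus $W_k\subset\cX(\rho)$ where $h_k>0$ is empty or closed analytic of pure codimension $|\chi_k|+1$, and $h_k(\rho)$ is the unique integer $h\geq0$ with
\[\mult_\rho W_k=\binom{h+|\chi_k|}{|\chi_k|+1};\]
\item if $h\geq1$ is an integer with $h(h+|\chi_k|)\leq g$, then $h_k(\sigma)\geq h$ for some $\sigma\in\cX(\rho)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{l:dictionary}, parts (1) and (2) are Theorems \ref{t:clifford} and \ref{t:kempf}. The same lemma identifies $\cX(\rho)$ with a space $\cX(n,\xi)$, where $\xi$ is nonresonant with first rows $(0,\frac12)$ and $(0,\frac13,\frac23)$. Part (3) is Theorem \ref{t:existence} with $a=h+\max(\chi_k,0)$ and $b=h+\max(-\chi_k,0)$. If $|\chi_k|\geq g$, then $h_k=0$ everywhere by (1). If $|\chi_k|<g$, then (3) applies with $h=1$.
\end{proof}

In particular, when $|\chi_k|<g$ the dimension is not constant on $\cX(\rho)$, so no formula in terms of the local monodromy can give it.

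\begin{cor}\label{c:generic}
Let $\rho$ be irreducible, with standard exponents, and let $k$ run over the integers of its parity. For $\sigma$ outside a nowhere dense closed analytic subset $W$ of $\cX(\rho)$, one has $\dim M_k(\sigma)=\max(\chi_k,0)$ for all $k$. The weights $k_1,\ldots,k_d$ of a free basis of $\bigoplus_kM_k(\sigma)$ over $\CC[E_4,E_6]$ are then given by
\[\sum_jt^{k_j}=(1-t^4)(1-t^6)\sum_k\max(\chi_k,0)\,t^k.\]
The set $W$ is empty if $\rho$ is rigid, that is, if $g=0$. It meets the unitary locus of $\cX(\rho)$ in a nowhere dense subset of that locus.
\end{cor}
\begin{proof}
Since $\chi_{k+12}=\chi_k+d$, only finitely many $W_k$ are nonempty, and we let $W$ be their union. The unitary locus is a real analytic submanifold. Its tangent space, the parabolic cohomology of the skew-Hermitian endomorphisms, is a real form of the tangent space of $\cX(\rho)$. A holomorphic function that vanishes on an open part of this locus therefore vanishes on an open subset of $\cX(\rho)$.
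\end{proof}

For a generic odd irreducible unitary representation with given local monodromy, the unknown term $\dim S_1(\rho^\vee)$ in \cite{CF}, \S6, is thus $\max(-\chi_1,0)$. It takes this value at every point of $\cX(\rho)$ if $|\chi_1|\geq g$.

\section{Examples}

\begin{ex}
Let $\rho$ be the six-dimensional representation with image $S_7$ from \cite{CF}, Example 7.4. The centralizers have dimensions $18$, $12$ and $6$, so $g=1$. For even $k$ one has $\chi_k=k/2$. Every irreducible representation with the same local monodromy therefore has $\dim M_k=\max(k/2,0)$ for even $k\neq0$. Those with a nonzero form of weight zero make up a nonempty smooth curve in the surface $\cX(\rho)$.
\end{ex}

\begin{ex}
By Theorem \ref{t:dsp} there are even irreducible representations of type $\mathsf B_m$ for every $m\geq2$: take the seven eigenvalues of $\rho(T)$ very general subject to $\det\rho(T)=1$. Here $d=6m$, $g=m$ and $\chi_k=m(k+5)/2-\Tr L$. Formula \eqref{eq:expected} can fail in at most two even weights, whereas the range of \cite{FM} leaves at least $6m-6$ undecided. In the same way there are representations of type
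\[(3m+1,3m;\ 2m+1,2m,2m;\ m+1,m,m,m,m,m).\]
These are rigid, so \eqref{eq:expected} holds in all even weights, although the dimension $6m+1$ is unbounded.
\end{ex}

\begin{ex}\label{e:sharp}
We show that equality occurs in Theorem \ref{t:main}(1) for holomorphic forms, with any prescribed $h^0=a\geq1$ and $h^1=b\geq1$. Put $d=2a+2b+2$ and
\[(k_1-k,\ldots,k_d-k)=(\underbrace{0,2,\ldots,0,2}_{2a},4,6,8,10,\underbrace{12,14,\ldots,12,14}_{2b-2}),\]
where $k$ is chosen so that the mean $\bar k$ of the $k_j$ lies in $(0,12)$. Let $A$ be a matrix of scalar modular forms $A_{ij}$ of weight $k_j+2-k_i$. Taking $A$ as the matrix of the modular derivative defines a logarithmic connection on $\bigoplus\cO(-k_j)$ over the modular orbifold, with residue $\Lambda=\diag(k_j/12)+A(\infty)$. The entries $\Lambda_{ij}$ with $k_i=k_j+2$ or $k_i<k_j$ are arbitrary, and the others are fixed.

Let $\Lambda_0$ be the residue with $A_{ij}(\infty)=1$ for $|i-j|=1$, and $A_{ij}(\infty)=0$ otherwise. It is real, symmetric and tridiagonal with nonzero off-diagonal entries, so its eigenvalues are distinct. We claim that $\Tr\Lambda^2,\ldots,\Tr\Lambda^d$ have independent differentials at $\Lambda_0$. If not, some nonscalar polynomial $H$ in $\Lambda_0$ is orthogonal under the trace form to all the free entries. As $H$ is symmetric, $H_{ij}=0$ whenever $k_i\neq k_j$. The two consecutive basis vectors of weights $k+4$ and $k+6$ are then eigenvectors of $H$, with the same eigenvalue because $H$ commutes with $\Lambda_0$. They generate $\CC^d$ under $\Lambda_0$, so $H$ is scalar. This proves the claim.

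The characteristic polynomials of the matrices $\Lambda$ therefore contain a dense Zariski open subset of those with trace $d\bar k/12$. Choose $\Lambda$ with distinct eigenvalues close to $\bar k/12$, no proper nonempty subset of which has its sum in $\frac1{12}\ZZ$. The monodromy $\rho$ is irreducible, because the determinant of a subrepresentation has order dividing $12$. The exponents are standard, so the $k_j$ are the generating weights of $\rho$. In weight $k$ we find $h^0=a$ and $h^1=\sum_j\dim M_{k_j-k-10}(\mathbf 1)=b$.

By \cite{CF}, Theorem 5.4, the eigenvalues of $\rho(S)$ have multiplicities $a+b+1$ and $a+b+1$, and those of $\rho(R)$ have multiplicities $a+b$, $a+b$ and $2$. Since $z(\rho(T))=d$, formula \eqref{eq:genus} gives $g=a+b-1$, as required.
\end{ex}

\end{document}
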